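\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}

\title{A short proof of the diffractive trace formula on conic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Ford and Wunsch for the singularity
that a strictly diffractive closed geodesic produces in the wave trace of a
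compact conic manifold. An explicit wave packet yields the diffraction
coefficient. Inclusion--exclusion on the set of closed geodesics moves the
trace away from the cone points, and one stationary phase calculation evaluates
it. The remainder is half an order better than in the original theorem.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $(X,g)$ be a compact manifold of dimension $n\ge2$ with conic
singularities. Let $\Delta$ be its Friedrichs Laplacian, and let
$\U(t)=e^{-it\sqrt\Delta}$. Ford and Wunsch \cite{FW} found the leading
singularity of $\Tr\U(t)$ at the length of a strictly diffractive closed
geodesic. The purpose of this paper is to prove their theorem more simply.

For smooth manifolds the corresponding formula is due to Duistermaat and
Guillemin \cite{DG}; see also \cite{Cha,CdV}. At a cone point an incoming
singularity is diffracted in all directions. Cheeger and Taylor \cite{CT}
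computed the diffracted wave on a product cone. For general conic metrics,
Melrose and Wunsch \cite{MW} located it and proved that it is conormal, without
finding its amplitude. Wunsch \cite{Wun} deduced that the trace is singular
only at $0$ and at the signed lengths of closed geodesics. Hillairet \cite{Hil}
computed the singularities on flat surfaces, and \cite{FW} treats arbitrary
conic metrics in all dimensions.

To state the result, consider a closed geodesic $\gamma$ of length $L$ and
primitive length $L_0$. Suppose it consists of segments
$\gamma_1,\dots,\gamma_k$, where $\gamma_j$ has length $\ell_j$ and runs from
the cone point with link $Y_j$ to the one with link $Y_{j+1}$ (indices are
cyclic). Say that $\gamma$ arrives at $q_j'\in Y_j$ and leaves from
$q_j\in Y_j$. It is \emph{strictly diffractive} if $k\ge1$ and no pair
$q_j',q_j$ is joined by a geodesic of length $\pi$ in $Y_j$. In that case the
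kernel $D_j$ of
\[
 e^{-i\pi\nu_j},\qquad \nu_j=\sqrt{\Delta_{Y_j}+(n-2)^2/4},
\]
is smooth near $(q_j,q_j')$. We write $m_j$ for the Morse index of $\gamma_j$
and $\Theta_j=\Theta(Y_j\to Y_{j+1})$ for the Jacobi determinant of \cite{FW}.
Both are recalled in Section~\ref{sec:jacobi}. The ends of $\gamma_j$ are
nonconjugate exactly when $\Theta_j\neq0$. Finally, fix
$\chi\in C^\infty(\RR)$ vanishing on $(-\infty,1]$ and equal to $1$ on
$[2,\infty)$.

\begin{maintheorem}
Suppose that there are finitely many oriented closed geodesics $\gamma$ of
length $L>0$, that each is strictly diffractive, and that each of their
segments has nonconjugate ends. Then for $t$ near $L$,
\[
 \Tr\U(t)=\sum_\gamma\int_\RR e^{-i(t-L)\xi}\,a_\gamma(\xi)\,d\xi,
 \qquad a_\gamma\in S^{-\frac{k(n-1)}2},\quad k=k(\gamma).
\]
Modulo $S^{-\frac{k(n-1)}2-1+\ep}$, for every $\ep>0$, we have
$a_\gamma\equiv \frac{L_0}{2\pi}M_\gamma$, where
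\begin{equation}\label{eq:M}
 M_\gamma(\xi)=\chi(\xi)\Big(\frac{2\pi}{\xi}\Big)^{\frac{k(n-1)}2}
 e^{\frac{ik\pi(n-3)}4}\prod_{j=1}^k i^{-m_j}\,D_j(q_j,q_j')\,
 \ell_j^{-\frac{n-1}2}\,\Theta_j^{-\frac12}.
\end{equation}
\end{maintheorem}

In \cite{FW} the remainder has order $-\frac{k(n-1)}2-\frac12+\ep$. Our
statement also corrects the constant displayed in the theorem there, in two
respects. First, the length factor is $L_0$ and not $L$, as it is in the
introduction and the proof in \cite{FW}. Second, the power of $2\pi$ is
$\frac{k(n-1)}2-1$ and not $\frac{kn}2$. The intermediate results of \cite{FW}
confirm this. The amplitude after $k$ diffractions, in Section~4 of that paper,
carries the power $\frac{(n+1)(k-1)}2-k$. Stationary phase in the $n-1$ normal
variables adds $\frac{n-1}2$, and the sum is $\frac{k(n-1)}2-1$.

Like \cite{FW}, we start from the qualitative theorem of Melrose and Wunsch
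(Theorem~\ref{thm:MW}) and the short-time Hadamard parametrix. No result of
\cite{FW} is used. The proof has three steps.

\begin{enumerate}[(1)]
\item We write down a wave packet that passes through a cone point, and read
off the diffraction coefficient from it. This replaces the Cheeger--Taylor
expansion, the Morawetz estimate, and the description of $\sqrt\Delta$ and its
domains by the b-calculus. Testing on spherical waves, conjugating by the
volume density, and interpolating against conormality are ideas from \cite{FW}.
On product cones, Yang \cite{Yang} obtained the coefficient from conormality and
the Bessel asymptotics of single modes.

\item We take a partition of unity on the set of closed geodesics, built from
ordinary cutoff functions at finitely many times. Inclusion--exclusion then
expresses the trace through interior cutoffs alone. This replaces the special
microlocal partitions and the case analysis by which cutoffs at cone points are
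removed in \cite{Wun,FW}.

\item We apply stationary phase once, to the length of a closed broken
geodesic, as Colin de Verdi\`ere \cite{CdV} did on smooth manifolds. The index
of the Hessian is then the Morse index almost by definition, and its determinant
follows from one column operation. This replaces the two inductions that
compute long-time propagators in \cite{FW}. Conjugate points inside the
segments need no separate treatment.
\end{enumerate}

Section~\ref{sec:geometry} states the results we quote and proves two geometric
lemmas. Sections~\ref{sec:single}, \ref{sec:partition} and~\ref{sec:trace}
carry out the three steps. Appendix~\ref{sec:appendix} contains two elementary
facts about symbols.

\subsection*{Notation}
$S^m$ denotes the Kohn--Nirenberg symbols of order $m$ in one fiber variable,
and $S^{m+0}=\bigcap_{\ep>0}S^{m+\ep}$. Kernels are taken with respect to
Riemannian volume. We set $\Box=\pa_t^2+\Delta$ and $i^a=e^{i\pi a/2}$.

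\section{Conic geometry}\label{sec:geometry}

We regard $X$ as a manifold with boundary. Each boundary component $Y$ is the
link of a cone point. By \cite[\S1]{MW}, it has a collar in which
\[
 g=dx^2+x^2h(x,y,dy),
\]
with $h(x)$ a smooth family of metrics on $Y$. The geodesics that reach $Y$ are
the \emph{radial} ones, $y=\mathrm{const}$. We extend $x$ to $X$ as the
distance to the boundary, and we give $Y$ the metric $h(0)$, with volume $dy$.
Put
\[
 \vartheta=\big(\det h(x)/\det h(0)\big)^{1/2},\qquad \varrho=x^{n-1}\vartheta .
\]
In the collar the volume is $\varrho\,dx\,dy$, and
\begin{equation}\label{eq:Lap}
 \Delta=-\pa_x^2-\Big(\frac{n-1}x+\frac{\vartheta_x}{\vartheta}\Big)\pa_x
 +\frac{\Delta_{h(x)}}{x^2}.
\end{equation}

\subsection{Geodesics and propagation}

A \emph{geodesic} has unit speed and may leave a cone point along any radial
ray. It is \emph{ordinary} if it meets no cone point. Let $\Sigma$ be
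$S^*X^\circ$, compactified by adding one point for each cone point. The
relation ``a geodesic of length $t$ runs from $\zeta'$ to $\zeta$'' is closed
in $\Sigma\times\Sigma\times(0,\infty)$ \cite[\S2]{Wun}.

Let $\D_s$ be the domain of $(1+\Delta)^{s/2}$. An operator is \emph{smoothing}
if it maps $\D_{-s}$ to $\D_s$ for all $s$. Such operators are of trace class
\cite[\S3]{Wun}. A \emph{cutoff} is a smooth function on $X$ that is constant
near each cone point. A \emph{localizer} is either a cutoff or a
pseudodifferential operator of order $0$ with kernel compactly supported in
$X^\circ\times X^\circ$. Localizers preserve every $\D_s$. Their microsupports
are subsets of $\Sigma$; that of a cutoff consists of all points over its
support.

\begin{theorem}[Melrose--Wunsch]\label{thm:MW}
There is $t_*>0$, less than the width of the collars, with the following
properties.
\begin{enumerate}[\upshape(a)]
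\item Let $A,A'$ be localizers and $0<t_0<t_*$. If no geodesic of length $t_0$
runs from the microsupport of $A'$ to that of $A$, then $A\,\U(t)A'$ is a
smooth family of smoothing operators for $t$ near $t_0$.
\item Let $z_0=(x_0,y_0)$ and $z_0'=(x_0',y_0')$ be interior points of one
collar, with $t_0=x_0+x_0'<t_*$. Suppose that no geodesic of length $\pi$ in
$Y$ joins $y_0'$ to $y_0$, and no ordinary geodesic of length $t_0$ joins
$z_0'$ to $z_0$. Then near $(t_0,z_0,z_0')$ the kernel $\U(t,z,z')$ is
conormal, of some finite order, to $\{t=x+x'\}$.
\end{enumerate}
\end{theorem}

This is proved in \cite{MW}. We have taken the formulation in terms of
operators and kernels from \cite[\S3]{Wun}; away from the cone points, (a) is
H\"ormander's propagation theorem. These sources treat $\cos t\sqrt\Delta$.
To pass to $\U(t)$, note that
$2\chi(i\pa_t)\cos t\sqrt\Delta=\chi(\sqrt\Delta)\,\U(t)$. Cutting off the
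convolution kernel of $\chi(i\pa_t)$ to a small interval about $0$ changes
$\chi$ by a Schwartz function. So, up to a smoothing operator, $\U(t)$ is
obtained from $\cos t\sqrt\Delta$ by a pseudodifferential convolution in $t$
with arbitrarily small support. This preserves both conclusions.

It also shows that $\U(t)$ has only one sign of frequency. Thus, where the
kernel is conormal to a hypersurface $\{t=d(z,z')\}$, we can write it locally
as
\begin{equation}\label{eq:conormal}
 \U(t,z,z')=\frac1{2\pi}\int e^{i\xi(d(z,z')-t)}\,b(z,z',\xi)\,d\xi,
\end{equation}
with a symbol $b$ that decreases rapidly as $\xi\to-\infty$. Smooth errors are
absorbed in $b$.

The last hypothesis of (b) holds automatically close to the cone point.

\begin{lemma}\label{lem:noordinary}
Suppose no geodesic of length $\pi$ in $Y$ joins $q'$ to $q$. If $\delta$ is
small and $x_0,x_1\in[\delta,2\delta]$, then no ordinary geodesic of length
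$x_0+x_1$ runs from $(x_0,q')$ to $(x_1,q)$.
\end{lemma}

\begin{proof}
Such a geodesic stays in $\{x\le4\delta\}$ and is not radial. Write
$\dot x=-\cos\theta$ and $x|\dot y|_h=\sin\theta$, with $0<\theta<\pi$. The
geodesic equation gives $x\ddot x=(1+O(\delta))\sin^2\theta$, so
\[
 \frac{d}{dt}(x\dot x)=1+O(\delta),\qquad \dot\theta=(1+O(\delta))\,|\dot y|_h .
\]
Integrating the first relation gives
$x_0(1-\cos\theta_0)+x_1(1+\cos\theta_1)=O(\delta^2)$. Hence $\theta_0\to0$ and
$\theta_1\to\pi$ as $\delta\to0$. By the second relation, the $h$-length of
$y(\cdot)$ tends to $\pi$. When parametrized by $h$-length, $y$ and its dual
variable $\eta$ follow the Hamilton field of $|\eta|_{h(x)}$, which is within
$O(\delta)$ of the geodesic field of $Y$. A sequence of such geodesics with
$\delta\to0$ would therefore produce a geodesic of length $\pi$ from $q'$
to~$q$.
\end{proof}

\subsection{Jacobi fields and broken geodesics}\label{sec:jacobi}

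We write normal vector fields along a geodesic in a parallel orthonormal frame,
so that the Jacobi equation reads $V''+RV=0$. For an arc from $z'$ to $z$, let
$B(z,z')$ be the value at $z$ of the matrix solution with value $0$ and
derivative $I$ at $z'$.

The Hadamard parametrix (\cite{Ber}, \cite[\S17.4]{Hor}), which applies by
finite speed of propagation, says the following. For each $\delta>0$ there is
$\tau\in(0,\delta)$, less than the injectivity radius at all points of
$\{x\ge\delta\}$, such that for $z,z'$ in that set with $0<\dist(z,z')<\tau$,
formula \eqref{eq:conormal} holds near $t=d$ with $d=\dist(z,z')$ and
\begin{equation}\label{eq:Hadamard}
 b\equiv\chi(\xi)\Big(\frac{\xi}{2\pi i}\Big)^{\frac{n-1}2}|\det B(z,z')|^{-\frac12}
 \pmod{S^{\frac{n-1}2-1}}.
\end{equation}

Now consider a radial ray, and choose coordinates $y$ that are orthonormal at
its endpoint in $Y$. The fields $\pa_{y_a}$ are Jacobi fields. Let $K(x)$ be
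the matrix with these columns. Then $|\det K|=\varrho$, and $K'K^{-1}$ is the
Hessian of $x$ on normal vectors, hence symmetric. Since
$\nabla_{\pa_x}(x^{-1}\pa_y)=\frac12(h^{-1}\pa_xh)(x^{-1}\pa_y)$, the matrix
$K/x$ is smooth up to $x=0$, where it is orthogonal. In particular
$R=-K''K^{-1}=O(1/x)$. A second solution is
\[
 K(x)\Big(\int_x^{x_1}(K^{\mathsf t}K)^{-1}\Big)K(x_1)^{\mathsf t}.
\]
It has value $0$ and inward derivative $I$ at the point $z_1$ where $x=x_1$. As
$x\to0$ it has a limit $B(Y,z_1)$, and
\begin{equation}\label{eq:Bend}
 |\det B(Y,z_1)|=|\det K(x_1)|=\varrho(z_1).
\end{equation}
So every Jacobi field has a limit at the cone point, and the limit is zero
exactly for combinations of the columns of $K$.

Let $\gamma_j:[0,\ell_j]\to X$ be a segment between cone points. Let $J$ be the
matrix solution that equals $K$ near the initial cone point. Then, by
definition,
\[
 \Theta_j=\ell_j^{-(n-1)}|\det J(\ell_j)|.
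\]
The Morse index $m_j$ is the index of the second variation
\[
 \mathcal I(V)=\int_0^{\ell_j}\big(|V'|^2-RV\cdot V\big)\,ds
\]
on $H^1_0(0,\ell_j)$. This form is bounded because $R=O(1/x)$.

The next lemma is a conic version of two classical facts: Morse's
finite-dimensional reduction \cite[\S\S15--16]{Mil}, and the discrete
Gelfand--Yaglom formula (cf.\ \cite{GY}).

\begin{lemma}\label{lem:Hessian}
Divide $\gamma_j$ at interior points $z_i=\gamma_j(s_i)$, $s_1<\dots<s_r$, so
that the first and last pieces are radial arcs in the collars and the others
are shorter than the injectivity radius. Let $Q_j$ be the Hessian at $w=0$ of
\[
 x(\exp_{z_1}w_1)+\sum_{i<r}\dist(\exp_{z_i}w_i,\exp_{z_{i+1}}w_{i+1})
 +x(\exp_{z_r}w_r),
\]
where the $w_i$ are normal vectors. Then $\ind Q_j=m_j$, and
\[
 |\det Q_j|\;\varrho(z_1)\,\varrho(z_r)\prod_{i<r}|\det B(z_{i+1},z_i)|
 =\ell_j^{\,n-1}\,\Theta_j .
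\]
\end{lemma}

\begin{proof}
Let $V_w$ be the continuous field that is Jacobi on each piece, equals $w_i$ at
$s_i$, and vanishes at both cone points. The second variation formula gives
$Q_jw\cdot w=\mathcal I(V_w)$; on the end pieces this is the statement that the
Hessian of $x$ is $K'K^{-1}$. Integration by parts gives, for $W\in H^1_0$,
\begin{equation}\label{eq:jump}
 \mathcal I(V_w,W)=\sum_i\big(V_w'(s_i-)-V_w'(s_i+)\big)\cdot W(s_i).
\end{equation}
So the fields vanishing at every $s_i$ form an $\mathcal I$-orthogonal
complement to the $V_w$. On this complement $\mathcal I\ge0$, because each
piece minimizes length. Hence $\ind Q_j=m_j$.

By \eqref{eq:jump}, $(Q_jw)_i=V_w'(s_i-)-V_w'(s_i+)$. Thus $Q_j$ is block
tridiagonal, with $-B(z_{i+1},z_i)^{-1}$ in position $(i,i+1)$. Take for $w$
the block column $(J(s_1),\dots,J(s_r))$. Then $V_w=J$ on $[0,s_r]$. On the
last piece, $J-V_w$ starts at $0$ and ends at $J(\ell_j)$. Therefore
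\[
 Q_jw=\big(0,\dots,0,\;B(Y_{j+1},z_r)^{-1}J(\ell_j)\big).
\]
Replacing the first block column of $Q_j$ by $Q_jw$ multiplies the determinant
by $\det J(s_1)$. If this column is then moved to the last place, the matrix
becomes block triangular. Hence
\[
 |\det Q_j|\,|\det J(s_1)|
 =\frac{|\det J(\ell_j)|}{|\det B(Y_{j+1},z_r)|\prod_{i<r}|\det B(z_{i+1},z_i)|}.
\]
Now use $|\det J(s_1)|=\varrho(z_1)$ and \eqref{eq:Bend}.
\end{proof}

\section{Single diffraction}\label{sec:single}

In this section we work at one cone point $Y$ and drop the index from $\nu$
and~$D$.

\begin{theorem}\label{thm:single}
In the situation of Theorem~\ref{thm:MW}(b), the amplitude in
\eqref{eq:conormal}, with $d=x+x'$, satisfies
\begin{equation}\label{eq:single}
 b\equiv-i\,\chi(\xi)\,D(y,y')\,\varrho(z)^{-\frac12}\varrho(z')^{-\frac12}
 \pmod{S^{-1+0}}.
\end{equation}
\end{theorem}

We deduce this from the action of $\U(T)$ on spherical waves.

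\begin{lemma}\label{lem:test}
Let $T<t_*$, let $p,\tilde p$ be smooth functions supported in a fixed compact
subset of $(0,T)$, and let $\varphi,\tilde\varphi\in C^\infty(Y)$. As
$\lambda\to+\infty$,
\begin{multline}\label{eq:test}
 \big\langle\, \U(T)\big[\varrho^{-\frac12}e^{-i\lambda x}p(x)\varphi\big],\
 \varrho^{-\frac12}e^{i\lambda(x-T)}\tilde p(T-x)\tilde\varphi\,\big\rangle\\
 =\ang{p,\tilde p}\,\ang{-ie^{-i\pi\nu}\varphi,\tilde\varphi}
 +O(\lambda^{-1}\log\lambda).
\end{multline}
For some $M$, the implied constant is bounded by a multiple of the product of
the $C^M$ norms of $p,\tilde p,\varphi,\tilde\varphi$, locally uniformly in~$T$.
\end{lemma}

\begin{proof}
By expansion in eigenfunctions, it suffices to treat normalized $\varphi$ and
$\tilde\varphi$ with $\nu\varphi=\mu\varphi$ and
$\nu\tilde\varphi=\tilde\mu\tilde\varphi$, provided that the constants grow at
most polynomially in $\mu$ and $\tilde\mu$. We write $\lesssim$ for
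inequalities with such constants, times $C^M$ norms of the profiles involved.
For example, each derivative of $\varphi$ is $\lesssim1$.

\smallskip\emph{Step 1: the Bessel function.}
Put $\kappa=\mu^2-\frac14$, $\sigma=-ie^{-i\pi\mu}$, and
\[
 E(r)=e^{-i\pi(2\mu+1)/4}\sqrt{2\pi r}\,J_\mu(r),\qquad\text{so that}\quad
 E''+E=\kappa r^{-2}E .
\]
Let $P_\pm=\frac12e^{\pm ir}(E\pm iE')$. The classical asymptotics of $J_\mu$
\cite{Wat} say that $P_+\to1$ and $P_-\to\sigma$ as $r\to\infty$. We have
$|P_\pm'|=|\kappa E|/2r^2$ and $|E|\le|P_+|+|P_-|$. By Gronwall's inequality,
$E$ is uniformly bounded on $r\ge1+|\kappa|$. Since $|J_\mu|\le1$, it follows
that $|E|\lesssim1$ everywhere. Integrating $P_\pm'$ gives the first estimate
below, and the power series of $J_\mu$ gives the second:
\begin{align}
 |P_+-1|+|P_--\sigma|&\lesssim r^{-1} &&(r\ge2),\label{eq:large}\\
 |E|+|rE'|+|r^2E''|&\lesssim (r/2)^{\mu+\frac12} &&(r\le2).\label{eq:small}
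\end{align}

\smallskip\emph{Step 2: the wave packet.}
For $0\le t\le T$ define
\begin{gather*}
 \alpha=\tfrac12\big(p(t+x)+p(t-x)\big),\qquad
 \beta=\tfrac12\big(p(t+x)-p(t-x)\big),\\
 F=e^{-i\lambda t}\big(\alpha\,E(\lambda x)+i\beta\,E'(\lambda x)\big).
\end{gather*}
The function $F$ is supported in $x<T$. From $\alpha_t=\beta_x$,
$\beta_t=\alpha_x$ and the equation for $E$, one computes
\begin{equation}\label{eq:G}
 G:=\Big(\pa_t^2-\pa_x^2+\frac\kappa{x^2}\Big)F
 =-\frac{2i\kappa}\lambda\,\frac{x\beta_x-\beta}{x^3}\,e^{-i\lambda t}E(\lambda x).
\end{equation}
As $\beta$ is odd in $x$, both $\beta/x$ and $(x\beta_x-\beta)/x^3$ are smooth.
With $\omega=\min(1,\lambda x/2)$, Step~1 therefore gives
\begin{equation}\label{eq:Fbounds}
 |F|+\lambda|G|\lesssim\omega^{\mu+\frac12},\qquad\text{and}\quad
 |xF_x|\lesssim\omega^{\mu+\frac12}\ \text{ for }\lambda x\le2.
\end{equation}
Our wave packet is
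\[
 u=u[p]=f\,\Phi,\qquad f=x^{-\frac{n-1}2}F,\qquad
 \Phi=\big(1+\chi(\lambda x)(\vartheta^{-\frac12}-1)\big)\varphi .
\]
By \eqref{eq:large}, up to errors of $L^2$ norm $\lesssim\lambda^{-1}$,
\begin{equation}\label{eq:ends}
 u(0)=\varrho^{-\frac12}e^{-i\lambda x}p(x)\varphi,\qquad
 u(T)=\sigma\,\varrho^{-\frac12}e^{i\lambda(x-T)}p(T-x)\varphi .
\end{equation}

\smallskip\emph{Step 3: the error.}
Let $\kappa_0=\mu^2-(n-2)^2/4$, so that $\Delta_Y\varphi=\kappa_0\varphi$. By
\eqref{eq:Lap},
\begin{equation}\label{eq:three}
 \Box u=x^{-\frac{n-1}2}G\,\Phi
 -\Big(2\Phi_x+\frac{\vartheta_x}\vartheta\Phi\Big)f_x
 +\Big(\Delta\Phi-\frac{\kappa_0}{x^2}\Phi\Big)f .
\end{equation}
Uniformly in $\lambda$, the function $\Phi-\varphi$ and its derivatives by
$x\pa_x$ and $\pa_y$ are $\lesssim x$. Hence the coefficient of $f$ is
$\lesssim1/x$. The coefficient of $f_x$ is $\lesssim1$, and it vanishes for
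$\lambda x\ge2$, where $\Phi=\vartheta^{-1/2}\varphi$. So \eqref{eq:Fbounds}
gives
\begin{equation}\label{eq:pointwise}
 |u|\lesssim x^{-\frac{n-1}2}\omega^{\mu+\frac12},\qquad
 |\Box u|\lesssim x^{-\frac{n+1}2}\omega^{\mu'+\frac12},
\end{equation}
with $\mu'=\mu$.

If $\mu=0$ we can take $\mu'=1$ instead. In that case $n=2$ and $\varphi$ is
constant. For the first term of \eqref{eq:three}, use
$\lambda^{-1}\lesssim\omega/x$. For the second, $r^{-1/2}E$ and $r^{1/2}E'$ are
smooth at $r=0$, so $|f_x|\lesssim\lambda^{3/2}$ for $\lambda x\le2$. The third
vanishes for $\lambda x\le1$.

Thus $\mu'$ has a positive lower bound over the spectrum of $\nu$. Let
$\tilde u$ be the packet built from $\tilde p$ and $\tilde\varphi$. Integrating
\eqref{eq:pointwise} gives
\begin{equation}\label{eq:norms}
 \|u\|\lesssim1,\qquad \|\Box u\|\lesssim\lambda^{\frac12},\qquad
 |\ang{u,\Box\tilde u}|\lesssim\int_0^T\omega\,\frac{dx}x\lesssim\log\lambda .
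\end{equation}
Since $(\pa_t+i\lambda)u[p]=u[p']$, we also get
\begin{equation}\label{eq:freq}
 \|(i\pa_t-\lambda)u\|\lesssim1,\qquad
 \|(\Delta-\lambda^2)u\|\le\|\Box u\|+\|(\pa_t^2+\lambda^2)u\|\lesssim\lambda .
\end{equation}
For fixed $\lambda$, the bounds above show that $u(t)$ is bounded and that its
gradient and Laplacian are square integrable. Cone points have capacity zero
for $n\ge2$, so $u(t)$ lies in the Friedrichs domain. The same holds for its
$t$-derivatives.

\smallskip\emph{Step 4: comparison with the half-wave group.}
Set $u^+=(\sqrt\Delta\,u+i\pa_tu)/2\lambda$. By the spectral theorem,
$\|(\sqrt\Delta-\lambda)u\|\le\lambda^{-1}\|(\Delta-\lambda^2)u\|$. Using
\eqref{eq:freq}, we find
\[
 \|u^+-u\|\lesssim\lambda^{-1},\qquad
 (\pa_t+i\sqrt\Delta)u^+=\frac i{2\lambda}\Box u .
\]
Duhamel's formula now gives $\|\U(t)u(0)-u(t)\|\lesssim\lambda^{-1/2}$.
Therefore, by \eqref{eq:norms},
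\[
 \Big|\frac d{dt}\ang{\U(t)u(0),\tilde u^+(t)}\Big|
 =\frac{|\ang{\U(t)u(0),\Box\tilde u}|}{2\lambda}
 \lesssim\frac{\log\lambda+\lambda^{-\frac12}\lambda^{\frac12}}\lambda .
\]
Integrating in $t$, we obtain
\[
 |\ang{\U(T)u(0),\tilde u(T)}-\ang{u(0),\tilde u(0)}|\lesssim\lambda^{-1}\log\lambda .
\]
By \eqref{eq:ends} this is \eqref{eq:test}, since $|\tilde\sigma|=1$ and
$\tilde\sigma\ang{\varphi,\tilde\varphi}=\ang{-ie^{-i\pi\nu}\varphi,\tilde\varphi}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
We know that $b\in S^m$ for some $m\ge0$. Put
\[
 e=\varrho(z)^{\frac12}\varrho(z')^{\frac12}\,b+i\chi(\xi)D(y,y')\in S^m .
\]
Take $T$ near $t_0$, take $p$ and $\tilde p$ supported near $x_0'$, and take
$\varphi$ and $\tilde\varphi$ supported near $y_0'$ and $y_0$ respectively.
Insert \eqref{eq:conormal} in the left side of \eqref{eq:test}. The phase is
$(T-x-x')(\lambda-\xi)$, so Lemma~\ref{lem:A1} evaluates the $(x,\xi)$ integral
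at $x=T-x'$ and $\xi=\lambda$, with error $O(\lambda^{m-1})$. We obtain
\[
 \int e(T-x',y,x',y',\lambda)\,p(x')\overline{\tilde p(x')}\,
 \varphi(y')\overline{\tilde\varphi(y)}\,dx'dy\,dy'=O(\lambda^{m-1}\log\lambda).
\]
The constant is again controlled by finitely many derivatives of the test
functions. Choose these to be fixed bump functions times exponentials. Then
Lemma~\ref{lem:A2}, with $T$ as a parameter, shows that $e\in S^{m-1+0}$ near
$(z_0,z_0')$. In particular $b\in S^{\max(m-1/2,\,0)}$. After finitely many
repetitions we may take $m=0$, and then $e\in S^{-1+0}$.
\end{proof}

\section{A partition of unity on the closed geodesics}\label{sec:partition}

From now on we assume the hypotheses of the Main Theorem. Let $\Gamma$ be the
set of parametrized closed geodesics $c(s)$, $s\in\RR/L\ZZ$. It is a finite
union of circles: the time shifts of each $\gamma$ form a circle of
length~$L_0$.

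A \emph{word} $F$ consists of a finite set $S$ of times $0\le s_1<\dots<s_N<L$
and a cutoff $f_i$ for each time. Let $t_i=s_{i+1}-s_i$, where
$s_{N+1}=s_1+L$. The word defines a function on $\Gamma$ and a distribution
in~$t$:
\[
 F(c)=\prod_if_i(c(s_i)),\qquad
 T_F(t)=\Tr\big[\U(t-L+t_N)f_N\,\U(t_{N-1})\cdots f_2\,\U(t_1)f_1\big].
\]
Both are linear in each $f_i$. Neither changes if we add a time with cutoff
$1$, and $T_1(t)=\Tr\U(t)$. We multiply words by taking the union of their time
sets and multiplying cutoffs that occur at the same time. We say that $c$
\emph{meets} $F$ if $c(s_i)\in\supp f_i$ for all~$i$.

The following lemma is proved by the compactness argument of \cite{Wun}.

\begin{lemma}\label{lem:smooth}
If no $c\in\Gamma$ meets $F$, then $T_F$ is smooth near $t=L$.
\end{lemma}

\begin{proof}
Add times so that $N\ge2$ and all $t_i<t_*$. Modulo smoothing operators, write
each $f_i$ as a finite sum of localizers whose microsupports lie over
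$\supp f_i$ and have diameter less than $\ep$ in $\Sigma$. Expand $T_F$
accordingly. If $\ep$ is small, every term contains cyclically consecutive
localizers $A_i,A_{i+1}$ whose microsupports are not joined by a geodesic of
length $t_i$. Otherwise we could let $\ep\to0$ and, since the geodesic relation
is closed, obtain a $c\in\Gamma$ meeting $F$. By Theorem~\ref{thm:MW}(a) and
cyclicity of the trace, every term contains a smoothing factor for $t$ near
$L$, and so is smooth there.
\end{proof}

Fix $\delta<t_*/4$ so small that every $c\in\Gamma$ is radial while it is in
$\{x\le4\delta\}$, and that Lemma~\ref{lem:noordinary} applies to each of the
finitely many pairs $(q_j,q_j')$. Let $\tau<\delta$ be as in
\eqref{eq:Hadamard}. A nonempty set $S$ is \emph{adapted} to $c\in\Gamma$ if
all the points $c(s_i)$ lie in $\{x>\delta\}$ and each step
$c|_{[s_i,s_{i+1}]}$ is of one of two kinds:
\begin{itemize}
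\item \emph{short}: $t_i<\tau$;
\item \emph{diffractive}: it runs radially into a cone point and radially out
again, staying in $\{x<\delta+\tau\}$.
\end{itemize}
Every $c\in\Gamma$ has an adapted set. If $S$ is adapted to $c$, then:
\begin{enumerate}[(i)]
\item $S$ remains adapted to $c$ when we add times at which $c$ lies in
$\{x>\delta\}$. Indeed, such a time cuts a diffractive step into a diffractive
step and a short one.
\item If $c'\in\Gamma$ and each $c'(s_i)$ is close enough to $c(s_i)$, then
$c'$ is a small time shift of $c$, and so $S$ is adapted to $c'$. As $\Gamma$
is compact, it suffices to check that the points $c(s_i)$ determine $c$ within
$\Gamma$. A short step is determined by its ends. A step with the same ends and
duration as a diffractive one stays in $\{x\le4\delta\}$, so it is radial and
is determined as well.
\end{enumerate}

Call a word \emph{adapted} if its cutoffs are supported in $\{x>\delta\}$ and
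its time set is adapted to every $c\in\Gamma$ that meets it. By (i), products
of adapted words are adapted.

\begin{proposition}\label{prop:partition}
There are finitely many adapted words $F_a$ and signs $\epsilon_a$ such that
$\sum_a\epsilon_aF_a(c)=1$ for all $c\in\Gamma$, and
$\Tr\U(t)-\sum_a\epsilon_aT_{F_a}(t)$ is smooth near~$L$.
\end{proposition}

\begin{proof}
Say that a word \emph{covers} $c$ if $f_i=1$ near $c(s_i)$ for every $i$. This
is an open condition on $c$. By (ii), every $c\in\Gamma$ is covered by an
adapted word. So finitely many adapted words $F^1,\dots,F^q$ cover all of
$\Gamma$. Consider the identity
\begin{equation}\label{eq:IE}
 \prod_{l=1}^q(1-F^l)
 =1-\sum_{\emptyset\ne I\subset\{1,\dots,q\}}(-1)^{|I|+1}\prod_{l\in I}F^l .
\end{equation}
It holds in the tensor product, over all the times that occur, of the space of
cutoffs. The maps $F\mapsto F(c)$ and $F\mapsto T_F$ extend linearly to this
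tensor product.

By telescoping, $1-F^l$ is a sum of words each of which has a factor $1-f_i$,
where $f_i$ is the cutoff of $F^l$ at that time. Hence the left side of
\eqref{eq:IE} is a sum of words having such a factor for every $l$. Each
$c\in\Gamma$ is covered by some $F^l$, so it meets none of these words. The
left side thus vanishes on $\Gamma$, and by Lemma~\ref{lem:smooth} its trace is
smooth near $L$. Take the products $\prod_{l\in I}F^l$ as the~$F_a$.
\end{proof}

\section{The wave trace}\label{sec:trace}

\begin{proposition}\label{prop:word}
Let $F$ be an adapted word. Near $t=L$,
\[
 T_F(t)=\sum_\gamma\int e^{-i(t-L)\lambda}a_{\gamma,F}(\lambda)\,d\lambda,
 \qquad
 a_{\gamma,F}\equiv\frac{M_\gamma}{2\pi}\int_0^{L_0}F\big(\gamma(\cdot+v)\big)\,dv
\]
modulo $S^{-\frac{k(n-1)}2-1+0}$.
\end{proposition}

\begin{proof}
Split each $f_i$ into pieces with small support. By Lemma~\ref{lem:smooth}, we
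may discard the resulting words that no closed geodesic meets. The set of
$c\in\Gamma$ meeting $F$ is compact. So we may assume that $S$ is adapted to
one parametrization $c$ of one $\gamma$, and that each $f_i$ is supported as
close to $c(s_i)$ as we like. By (ii), only small time shifts of $c$ then
meet~$F$.

Near $c(s_i)$ use Fermi coordinates $z_i=\exp_{c(s_i+v_i)}w_i$, with $w_i$
normal to $c$. Put $d_i=\dist(z_{i+1},z_i)$ for each of the $N-k$ short steps,
and $d_i=x(z_{i+1})+x(z_i)$ for each of the $k$ diffractive steps. The kernel
for the $i$-th step has the form \eqref{eq:conormal} with $d=d_i$. Its
amplitude $b_i$ is given by \eqref{eq:Hadamard} for a short step. For a
diffractive step it is given by \eqref{eq:single}, which applies by
Lemma~\ref{lem:noordinary}. Define
\[
 \Psi=\sum_id_i-L,\qquad u_i=t_i-d_i\quad(i<N),\qquad u_N=t-L+t_N-d_N,
\]
so that $t-L=\Psi+\sum u_i$. Let $\rho(t)$ equal $1$ near $L$ and have small
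support. Then $\rho\,T_F=\int e^{-i(t-L)\lambda}a(\lambda)\,d\lambda$, where
$a$ is given by the oscillatory integral
\begin{equation}\label{eq:big}
 2\pi a(\lambda)=\frac1{(2\pi)^N}\int e^{i\lambda\Psi}\,
 e^{i\sum u_i(\lambda-\xi_i)}\rho(t)
 \prod_if_i(z_i)\,b_i(z_{i+1},z_i,\xi_i)\;d\xi\,dt\,dz .
\end{equation}

At $w=0$ we have $d_i=t_i+v_{i+1}-v_i$, and $\pa_wd_i=0$ by the first variation
formula. This has two consequences. First, $(v,u,w)$ with $v=v_1$ are
coordinates on $(t,z)$-space, and $dt\,dz=dv\,du\,dw$ at $w=0$. The set $u=w=0$
consists of the points $t=L$, $z_i=c(s_i+v)$. Second, $\Psi$ and $d\Psi$ vanish
on $w=0$.

A diffractive $d_i$ is a function of $z_i$ plus a function of $z_{i+1}$. Hence
$\Psi+L$ splits into $k$ functions of separate groups of variables, one for
each segment $\gamma_j$. These are the functions of Lemma~\ref{lem:Hessian}. So
the Hessian of $\Psi$ in $w$ is $Q=\bigoplus_jQ_j$. It is nondegenerate because
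every $\Theta_j\ne0$.

By the Morse lemma with parameters $(v,u)$, we can change the variable $w$ so
that $\Psi$ becomes independent of $u$, with no change at $u=0$. Applying
Lemma~\ref{lem:A1} to the $(u,\xi)$ integral in \eqref{eq:big} then gives
\[
 2\pi a(\lambda)=\int e^{i\lambda\Psi(v,w)}A(v,w,\lambda)\,dw\,dv .
\]
Here $A$ is a symbol of order $(N-k)\frac{n-1}2$ that decreases rapidly as
$\lambda\to-\infty$. At $w=0$ it equals $F(c(\cdot+v))\prod_ib_i(\lambda)$,
modulo one order lower.

The critical value of $\Psi$ is zero. So stationary phase in the $N(n-1)$
variables $w$ shows that $a\in S^{-k(n-1)/2}$. Modulo one order lower, for
$\lambda>2$,
\[
 2\pi a(\lambda)\equiv\int F(c(\cdot+v))\,
 \Big(\frac{2\pi i}\lambda\Big)^{\frac{N(n-1)}2}\,
 i^{-\ind Q}\,|\det Q|^{-\frac12}\prod_ib_i(\lambda)\;dv .
\]
Insert \eqref{eq:Hadamard} and \eqref{eq:single}, and collect the factors
$\varrho$ and $\det B$ that belong to each segment. By Lemma~\ref{lem:Hessian},
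the coefficient of $F(c(\cdot+v))$ is
\[
 \Big(\frac{2\pi i}\lambda\Big)^{\frac{k(n-1)}2}\prod_{j=1}^k
 (-i)\,D_j(q_j,q_j')\;i^{-m_j}\big(\ell_j^{\,n-1}\Theta_j\big)^{-\frac12}
 \pmod{S^{-\frac{k(n-1)}2-1+0}}.
\]
This does not depend on $v$. Since $i^{k(n-1)/2}(-i)^k=e^{ik\pi(n-3)/4}$, it
equals $M_\gamma(\lambda)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Apply Proposition~\ref{prop:word} to the words $F_a$ of
Proposition~\ref{prop:partition}, and sum with the signs $\epsilon_a$. For each
$\gamma$,
\[
 \sum_a\epsilon_a\int_0^{L_0}F_a(\gamma(\cdot+v))\,dv=L_0 .
\]
The smooth error changes the amplitudes by elements of $S^{-\infty}$.
\end{proof}

\appendix
\section{Two lemmas on symbols}\label{sec:appendix}

\begin{lemma}\label{lem:A1}
Let $A(u,\xi)$ be smooth on $\RR^N\times\RR^N$ and compactly supported in $u$,
with
$|\pa_u^\alpha\pa_\xi^\beta A|\le C_{\alpha\beta}\prod_i\ang{\xi_i}^{r_i-\beta_i}$.
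Put $r=\sum r_i$ and $\mathbf 1=(1,\dots,1)$. Then
\[
 \frac1{(2\pi)^N}\iint e^{iu\cdot(\lambda\mathbf 1-\xi)}A(u,\xi)\,du\,d\xi
 -A(0,\lambda\mathbf 1)\in S^{r-1}.
\]
Each seminorm is controlled by finitely many $C_{\alpha\beta}$, and $A$ may
depend smoothly on parameters. If $A$ decreases rapidly as $\xi_1\to-\infty$,
then the integral decreases rapidly as $\lambda\to-\infty$.
\end{lemma}

\begin{proof}
Let $\hat A(\eta,\xi)$ be the Fourier transform in $u$. It decreases rapidly in
$\eta$. The difference in question is
\[
 \frac1{(2\pi)^N}\int\big(\hat A(\eta,\lambda\mathbf 1+\eta)
 -\hat A(\eta,\lambda\mathbf 1)\big)\,d\eta .
\]
By the mean value theorem and Peetre's inequality
$\ang{\lambda+\eta_i}^s\le C\ang\lambda^s\ang{\eta_i}^{|s|}$, this is
$O(\ang\lambda^{r-1})$. Differentiating in $\lambda$ replaces $A$ by
$\sum_i\pa_{\xi_i}A$, which lowers $r$ by one. For the last assertion, split
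the $\eta$ integral at $|\eta|=|\lambda|/2$.
\end{proof}

\begin{lemma}\label{lem:A2}
Let $e(T,z,\lambda)\in S^m$ be compactly supported in $z\in\RR^d$. Suppose that
for some $M$ and $m'$, locally uniformly in $T$, its Fourier transform in $z$
satisfies $|\hat e(T,\zeta,\lambda)|\le C\ang\zeta^M\lambda^{m'}$ for
$\lambda\ge2$. Then $e\in S^{m'+0}$ on $\lambda\ge2$.
\end{lemma}

\begin{proof}
We also have $|\hat e|\le C_l\ang\zeta^{-l}\lambda^m$ for every $l$. Splitting
the Fourier inversion integral where $|\zeta|$ equals a small power of
$\lambda$, we get $e=O(\lambda^{m'+\ep})$ for every $\ep>0$. Thus the functions
$(T,z,\theta)\mapsto e(T,z,\lambda\theta)$, $1\le\theta\le2$, are
$O(\lambda^{m'+\ep})$ in $C^0$ and $O(\lambda^m)$ in every $C^l$. By the
interpolation inequality for $C^l$ norms, they are $O(\lambda^{m'+2\ep})$ in
every~$C^l$.
\end{proof}

\end{document}
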